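\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\medskip\refstepcounter{punct}{\bf \thepunct. #1}}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}\def\OO{\mathrm O}
\def\Ad{\mathop{\mathrm{Ad}}\nolimits}\def\ad{\mathop{\mathrm{ad}}\nolimits}
\def\tr{\mathop{\mathrm{tr}}\nolimits}\def\sgn{\mathop{\mathrm{sgn}}\nolimits}
\def\res{\mathop{\mathrm{res}}}
\def\fra{\mathfrak a}\def\frg{\mathfrak g}\def\frh{\mathfrak h}
\def\frk{\mathfrak k}\def\frl{\mathfrak l}\def\frm{\mathfrak m}
\def\frn{\mathfrak n}\def\frp{\mathfrak p}\def\frq{\mathfrak q}
\def\frs{\mathfrak s}\def\frgl{\mathfrak{gl}}
\def\cD{\mathcal D}\def\cN{\mathcal N}\def\cO{\mathcal O}
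\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cW{\mathcal W}\def\cZ{\mathcal Z}
\def\wt{\widetilde}\def\wh{\widehat}\def\ov{\overline}
\def\la{\langle}\def\ra{\rangle}\def\lr{\;\longleftrightarrow\;}
\def\phi{\varphi}\def\epsilon{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}

\begin{center}
\Large\bf
The Fourier transform on reductive groups and symmetric spaces
and the action of overalgebras
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Neretin showed that the Fourier transform on $\GL_2(\R)$ turns the
overalgebra $\frgl_4$ into differential-difference operators with imaginary
shifts. We obtain such a calculus for all algebraic differential operators on
every real reductive group, on every reductive symmetric space, and on every
affine real spherical space. It applies to each series of the Plancherel
formula for groups and symmetric spaces, and all coefficients are explicit
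finite sums. In particular, we find the action of the overalgebra for all
classical groups and all classical symmetric spaces. For $\GL_n(\R)$ and
$\GL_n(\C)$ we write the action of $\frgl_{2n}$ in closed form.}

\section{Statement of results}

\punct{The group $\GL_n(\R)$.}
Let $P$ be the group of invertible lower triangular matrices and $N^+$ the
group of upper unitriangular matrices. Put $\rho_k=(n+1)/2-k$. For
$\mu\in\C^n$, $\epsilon\in\Z_2^n$, the principal series acts in functions on
$N^+$ by
$$
T_{\mu,\epsilon}(X)\phi(t)=\phi(s)\prod_k|p_{kk}|^{\mu_k-\rho_k}
\sgn(p_{kk})^{\epsilon_k},
\qquad tX=ps,\quad p\in P,\ s\in N^+ .
$$
The {\it Fourier transform} of $F\in C_0^\infty(\GL_n(\R))$ is the family of
operators $T_{\mu,\epsilon}(F)=\int F(X)T_{\mu,\epsilon}(X)\,dX$, where $dX$
is a Haar measure. Their kernels are
$$
K_F(t,s|\mu,\epsilon)=\int_P F(t^{-1}ps)
\prod_k|p_{kk}|^{\mu_k-\rho_k}\sgn(p_{kk})^{\epsilon_k}\,dp ,
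$$
where $dp$ is a left Haar measure. They are smooth in $t,s$ and entire in
$\mu$. We write $D\lr\Theta$ if $K_{DF}=\Theta K_F$ for all $F$.

\punct{Overgroup.}
The group $\GL_{2n}(\R)$ acts in functions on $\GL_n(\R)$ by
\begin{multline}
R_\sigma(g)F(X)=F\bigl((g_1+Xg_3)^{-1}(g_2+Xg_4)\bigr)\times\\ \times
\left|\frac{\det(g_1+Xg_3)\det(g_2+Xg_4)}{\det X\,\det g}\right|^{\sigma-n/2},
\qquad g=\begin{pmatrix}g_1&g_2\\g_3&g_4\end{pmatrix}.
\label{eq:R}
\end{multline}
For $\sigma\in i\R$ this is a unitary representation in $L^2(\GL_n(\R))$.
The matrix units $e_{kl}\in\frgl_{2n}$ act in $C_0^\infty(\GL_n(\R))$ by
first order operators, which we denote by the same letters. The two diagonal
blocks generate left and right translations, so their Fourier images are the
generators of the principal series in $t$ and in $s$. It remains to treat
$e_{n+k,i}$ and $e_{k,n+i}$ for $1\le i,k\le n$.

\punct{Formulas.}
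For $a<b$ consider the vector fields
$$
\cD_{ab}=\sum_{c\ge b}t_{bc}\frac{\partial}{\partial t_{ac}}\qquad(t_{bb}=1)
$$
on $N^+$. For $a\le j\le b$ set
\begin{align*}
\alpha_{bj}(t,\mu)&=\sum_{j=i_0<\dots<i_m=b}
\frac{\cD_{i_{m-1}i_m}\cdots\cD_{i_1i_2}\cD_{i_0i_1}}
{(\mu_j-\mu_{i_1})\cdots(\mu_j-\mu_{i_m})},\\
\beta_{ja}(t,\mu)&=\sum_{a=i_0<\dots<i_m=j}
\frac{\cD_{i_0i_1}\cD_{i_1i_2}\cdots\cD_{i_{m-1}i_m}}
{(\mu_{i_0}-\mu_j)\cdots(\mu_{i_{m-1}}-\mu_j)}.
\end{align*}
The sums are over increasing chains of all lengths, and
$\alpha_{jj}=\beta_{jj}=1$. Finally, put
$$
Q^j_{ik}(t,s,\mu)=\sum_{a\le j\le b}(t^{-1})_{ib}\,s_{ak}\,
\alpha_{bj}(t,\mu)\,\beta_{ja}(s,\mu).
$$
Let $V_j$ be the shift
$(\mu_j,\epsilon_j)\mapsto(\mu_j+1,\epsilon_j+1)$ in the argument of a kernel.

\begin{theorem}\label{th:GL}
{\rm a)} For all $n$ we have
\begin{align}
x_{ik}&\lr\sum_j Q^j_{ik}(t,s,\mu)\,V_j,\label{eq:x}\\
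(X^{-1})_{ik}&\lr\sum_j Q^j_{ik}(s,t,-\mu)\,V_j^{-1},\label{eq:y}\\
e_{n+k,i}&\lr\sum_j(\sigma+\tfrac12+\mu_j)\,Q^j_{ik}(t,s,\mu)\,V_j,
\label{eq:e1}\\
e_{k,n+i}&\lr\sum_j(\sigma+\tfrac12-\mu_j)\,Q^j_{ik}(s,t,-\mu)\,V_j^{-1}.
\label{eq:e2}
\end{align}
For $\sigma=n/2$ the last line is the image of $\partial/\partial x_{ki}$.

{\rm b)} Every differential operator with coefficients in
$\C[x_{ik},\det X^{-1}]$ corresponds to a unique finite sum
$\sum_{\gamma\in\Z^n}\Theta_\gamma V_1^{\gamma_1}\cdots V_n^{\gamma_n}$, where
$\Theta_\gamma$ are differential operators with coefficients polynomial in
$t,s$ and rational in $\mu$. The poles lie on hyperplanes $\mu_j-\mu_k\in\Z$.
\end{theorem}

The operators $Q^j_{ik}$ have order at most $n-1$. The operator
$Q^j_{n1}=\alpha_{nj}\beta_{j1}$ has order exactly $n-1$, and its leading term
has the denominator $\prod_{k\ne j}(\mu_j-\mu_k)$. By the uniqueness in b),
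neither this order nor these poles can be avoided. For $n=2$ we have
$Q^1_{21}=(\mu_1-\mu_2)^{-1}\partial_t$ and
$Q^2_{21}=(\mu_1-\mu_2)^{-1}\partial_s$, so (\ref{eq:e1}), (\ref{eq:e2}) give
the operators $E_{32}$, $E_{14}$ of \cite[1.4]{Ner-GL2}.

For $\GL_n(\C)$ one induces from the characters
$\prod p_{kk}^{\mu_k-\rho_k}\ov p_{kk}^{\,\mu'_k-\rho_k}$ with
$\mu_k-\mu_k'\in\Z$, and replaces $|z|^{\sigma-n/2}$ in (\ref{eq:R}) by
$z^{\sigma-n/2}\ov z^{\,\sigma'-n/2}$ with $\sigma-\sigma'\in\Z$. Then
(\ref{eq:x})--(\ref{eq:e2}) hold for the holomorphic generators, with
holomorphic derivatives and with $V_j$ shifting only $\mu_j$. The
antiholomorphic generators are given by the same expressions in $\ov t$,
$\ov s$, $\mu'$, $\sigma'$.

\punct{Reductive groups.}\label{ss:red}
Let $G$ be an open subgroup in the group of real points of a reductive
algebraic group, with Cartan decomposition $\frg=\frk\oplus\frs$. Fix a
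$G$-invariant symmetric form $(\cdot,\cdot)$ on $\frg$ that is negative on
$\frk$, positive on $\frs$, and makes them orthogonal. Let $\Delta$ be the
Casimir operator, and $\cU(\frg)$ the enveloping algebra.

Take an abelian subspace $\fra\subset\frs$ and a generic $h_0\in\fra$. The
signs of the eigenvalues of $\ad h_0$ give a decomposition
$\frg=\frn^-\oplus\frl\oplus\frn^+$. The centralizer of $\fra$ is
$L=M\times\exp\fra$, where $\frm=\frl\cap\fra^\perp$, and $P=LN^-$ is a
parabolic subgroup, not necessarily minimal. For $\lambda\in\fra_\C^*$ let
$e^\lambda$ be the corresponding character of $P$ trivial on $MN^-$. Put
$e^\rho(l)=|\det\Ad(l)|_{\frn^+}|^{1/2}$.

Let $U$ be a smooth irreducible admissible Fr\'echet representation of $M$ of
moderate growth, see \cite[Ch.~11]{Wal}. For instance, $U$ can be
finite-dimensional or belong to the discrete series. Consider the $P$-module
$U_\lambda=U\otimes e^{\lambda-\rho}$, in which $N^-$ acts trivially. For any
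$P$-module $W$ set
$$
I(W)=\{\phi\in C^\infty(G,W):\ \phi(pg)=p\,\phi(g)\},\qquad
T(x)\phi(g)=\phi(gx).
$$
The operator $\int F(x)T(x)\,dx$ in $I(W)$ is denoted by $T_W(F)$.

Let $E$ be a finite-dimensional algebraic representation of $G$, and
$E=\bigoplus E_\nu$ its decomposition into weight spaces of $\fra$. Put
$$
W=U_\lambda\otimes E,\qquad
W_\nu=U_\lambda\otimes E_\nu=(U\otimes E_\nu)_{\lambda+\nu},
$$
and let $p_\nu:W\to W_\nu$ be the projections. In forming $I(W_\nu)$ we let
$N^-$ act trivially in $W_\nu$. For $v\in E$, $\ell\in E^*$ define
multiplication operators between $U$-valued and $W$-valued functions,
$$
J_v\phi(g)=\phi(g)\otimes gv,\qquad
J^\ell\Phi(g)=(1\otimes\ell g^{-1})\Phi(g).
$$

Denote by $c$ the operator in $W$ that acts in $W_\nu$ as
$$
c_\nu=(\lambda+\nu,\lambda+\nu)-(\rho,\rho)
+\Delta_\frm\bigr|_{U\otimes E_\nu},
$$
where $\Delta_\frm$ is the Casimir operator of $\frm$. Similarly, define the
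scalar $c_U=(\lambda,\lambda)-(\rho,\rho)+\Delta_\frm|_U$. Since
$U\otimes E_\nu$ has finite length, $c_\nu$ satisfies a polynomial equation.
Let $\Sigma_\nu$ be its spectrum. We call $\lambda$ {\it nonresonant} if the
finite sets $\Sigma_\nu$ are pairwise disjoint. This excludes finitely many
hyperplanes $(\lambda,\nu-\nu')=\mathrm{const}$, hence a null subset of the
unitary axis $i\fra^*$.

For $Y\in\frg$ put
$\cD_Y\phi(g)=\frac{d}{dy}\phi(\exp(yY)g)\bigr|_{y=0}$. Choose dual bases
$Y_i\in\frn^+$, $Y^i\in\frn^-$, and define the following operators in
$W$-valued functions on $G$:
\begin{gather}
\cN=2\sum_iY^i\,\cD_{Y_i},\qquad r(z)=(z-c)^{-1},\notag\\
\Pi_\nu=\sum_{\zeta\in\Sigma_\nu}\res_{z=\zeta}\,
\sum_{m\ge0}r(z)\bigl(\cN r(z)\bigr)^m,\qquad
A_\nu=\Pi_\nu p_\nu,\qquad B_\nu=p_\nu\Pi_\nu .
\label{eq:AB}
\end{gather}
The sum over $m$ is finite, because $\cN$ lowers weights. If $c$ is
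diagonalizable with eigenprojections $p_{[\zeta]}$ (this is so if
$\dim U<\infty$), then
\begin{equation}
A_\nu=\sum_{\zeta\in\Sigma_\nu}\sum_{m\ge0}
\bigl(r(\zeta)\cN\bigr)^mp_{[\zeta]},\qquad
B_\nu=\sum_{\zeta\in\Sigma_\nu}\sum_{m\ge0}
p_{[\zeta]}\bigl(\cN r(\zeta)\bigr)^m .
\label{eq:AB1}
\end{equation}
Here $r(\zeta)$ is applied only to components of weights different from $\nu$.
On the chart $N^+\subset P\backslash G$, all the operators $J_v$, $J^\ell$,
$A_\nu$, $B_\nu$ are differential operators with polynomial coefficients.

\begin{theorem}\label{th:group}
{\rm a)} Let $f(x)=\la\ell,xv\ra$ and let $\lambda$ be nonresonant. Then
$B_\nu$ maps $I(W)$ to $I(W_\nu)$, and for $F\in C_0^\infty(G)$
\begin{equation}
T_{U_\lambda}(fF)=\sum_\nu J^\ell A_\nu\;
T_{(U\otimes E_\nu)_{\lambda+\nu}}(F)\;B_\nu J_v .
\label{eq:group}
\end{equation}

{\rm b)} The operators $A_\nu$, $B_\nu$ are rational in $\lambda$. Their poles
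lie on hyperplanes $(\lambda,\alpha)=\mathrm{const}$, where $\alpha$ is a root
of $\fra$ in $\frg$.
\end{theorem}

Any algebraic differential operator on $G$ is a finite sum $\sum u_if_i$,
where $f_i$ are matrix elements as above and $u_i\in\cU(\frg)$ act by left
translations. The Fourier image of $u_i$ is the differential operator
$T(u_i)$. Thus {\it the Fourier image of every algebraic differential operator
on $G$ is a differential-difference operator}. The shifts $\nu$ are real, so
they are transversal to the contour $i\fra^*$ of the Plancherel formula.

If $P$ is minimal, then $U\otimes E_\nu$ is a sum of irreducible
representations of the compact group $M$, and (\ref{eq:group}) involves only
the principal series. By the subrepresentation theorem this case already
includes all irreducible unitary representations. The left-hand side is entire
in $\lambda$, so at resonant points the formula holds as a limit.

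\punct{Symmetric and spherical spaces.}\label{ss:sym}
Let $H\subset G$ be an open subgroup in the real points of a reductive
algebraic subgroup. Denote by $U^{-\infty}$ the space of distribution vectors,
and by $I^{-\infty}(U_\lambda)$ the space of $P$-equivariant
$U^{-\infty}$-valued distributions on $G$. For an $H$-fixed
$\psi\in I^{-\infty}(U_\lambda)$, the {\it Fourier transform} of
$F\in C_0^\infty(G/H)$ is
$$
\wh F(\psi)=\int_{G/H}F(x)\,T(x)\psi\,dx .
$$
The standard vectors $\psi$ come from open orbits of $P$. We use the following
condition.

\smallskip
$(*)$ {\it There is a regular real function $d$ on $G$ such that
$\cO=\{d\ne0\}$ is a nonempty finite union of open double cosets $PwH$, and
$|d(pgh)|=e^\chi(p)|d(g)|$ for some $\chi\in\fra^*$. All the characters
$e^\lambda$ are trivial on the groups $P_w=P\cap wHw^{-1}$.}
\smallskip

In Subsection \ref{ss:star} we check $(*)$ in two situations.

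1) $G/H$ is a symmetric space with involution $\tau$, the group $G$ is in the
Harish-Chandra class, and $P$ is any $\tau\theta$-stable parabolic subgroup.
Here $\theta$ is a Cartan involution commuting with $\tau$, and $\fra$ is the
$(-1)$-eigenspace of $\tau$ in the split center of $\frl$.

2) $G$ is Zariski connected, $G/H$ is real spherical (a minimal parabolic
subgroup has an open orbit on it), and $P$ is the parabolic subgroup
constructed in Subsection \ref{ss:star}.

\smallskip
Let $\eta=(\eta_w)$ be a collection of $P_w$-fixed vectors in
$U_\lambda^{-\infty}$. By $(*)$, this requirement does not depend on
$\lambda$. Define a function $\psi=\psi(U,\lambda,\eta)$ by
$$
\psi(pwh)=p\,\eta_w,\qquad \psi=0\ \text{ outside }\cO .
$$
We say that $\lambda$ is {\it large} if it lies in $\Omega+y\chi$, where
$\Omega\subset\fra^*_\C$ is a fixed bounded open set and $y>0$ is sufficiently
big. In situation 1), take for $U$ the discrete series of the spaces
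$M/M\cap wHw^{-1}$. Then the families $\psi(U,\lambda,\eta)$ extend
meromorphically in $\lambda$ \cite{Ban1}, \cite{CD}. Up to normalization, the
transforms $\wh F(\psi(U,\lambda,\eta))$ with $\lambda\in i\fra^*$, taken for
all $P$, make up the whole Plancherel decomposition of $L^2(G/H)$, see
\cite{Del}, \cite{BS}.

For $Y\in\frn^+$ choose $\pi_w(Y)\in\frp$ such that
$Y-\pi_w(Y)\in\Ad(w)\frh$. Consider the operator
$$
\cN_w=2\sum_iY^i\,\pi_w(Y_i)
$$
in $W^{-\infty}$. Let $B^w_\nu$ be given by (\ref{eq:AB}) with $\cN$ replaced
by $\cN_w$. It is rational in $\lambda$. In situation 1) we can take
$\pi_w=-\Ad(w)\tau\Ad(w)^{-1}$, and then $\cN_w$ is a constant nilpotent
matrix acting in $E$.

\begin{theorem}\label{th:sym}
Let $v\in E$ be $H$-fixed, $f(x)=\la\ell,xv\ra$, and let $\lambda$ be
nonresonant.

{\rm a)} For any $H$-fixed $\psi\in I^{-\infty}(U_\lambda)$, the vectors
$\psi_\nu=B_\nu J_v\psi\in I^{-\infty}(W_\nu)$ are $H$-fixed, and
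\begin{equation}
\wh{fF}(\psi)=\sum_\nu J^\ell A_\nu\,\wh F(\psi_\nu).
\label{eq:sym}
\end{equation}

{\rm b)} Assume $(*)$. For large $\lambda$ the function
$\psi=\psi(U,\lambda,\eta)$ is continuous, and
\begin{equation}
\psi_\nu=\psi(U\otimes E_\nu,\ \lambda+\nu,\ \eta^\nu),\qquad
\eta^\nu_w=B^w_\nu(\eta_w\otimes wv).
\label{eq:eta}
\end{equation}
If $\psi(U,\lambda,\eta)$ extends meromorphically in $\lambda$, then so do the
families {\rm(\ref{eq:eta})}, and {\rm(\ref{eq:sym})} is an identity of
meromorphic functions.
\end{theorem}

The complexification of $G/H$ is affine. Hence any algebraic differential
operator on $G/H$ is again a sum $\sum u_if_i$, with $f_i$ as in the theorem.
So the Fourier images of all such operators are differential-difference
operators with explicit rational coefficients.

\punct{Overalgebras.}\label{ss:over}
Let $\wt G$ be a reductive group with an involution $\wt\tau$ that preserves
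the Cartan decomposition and the form $(\cdot,\cdot)$. Let $G$ be open in its
fixed subgroup, so that $\wt\frg=\frg\oplus\wt\frq$, where $\wt\frq$ is the
$(-1)$-eigenspace. Suppose that $Z\in\wt\frq\cap\wt\frs$ defines a grading
$\wt\frg=\wt\frg_{-1}\oplus\wt\frg_0\oplus\wt\frg_1$. Let $\wt P$ be the
parabolic subgroup with Lie algebra $\wt\frg_0\oplus\wt\frg_{-1}$, and let $H$
be the centralizer of $Z$ in $G$. Then $G/H$ is a symmetric space embedded as
an open orbit in $\wt G/\wt P$.

This is Makarevich's construction \cite{Mak}. It contains the canonical
overgroups of all classical groups and all classical symmetric spaces
\cite{Ner-uniform}. In those models the base point is a pair of complementary
subspaces, and $Z$ acts in them as $\pm\frac12$.

Consider the degenerate principal series of $\wt G$ obtained, as in
Subsection~\ref{ss:red}, from $\fra=\R Z$, the trivial $U$, and
$\lambda=\sigma(Z,\cdot)$. The inducing character is trivial on $H$. Hence
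$F(x)=\phi(x^{-1})$ identifies the sections $\phi$ supported in the open orbit
with $C_0^\infty(G/H)$. We get an action $R_\sigma$ of $\wt\frg$ in this
space, which extends the natural action of $\frg$.

\begin{theorem}\label{th:over}
For $Y\in\wt\frq$ put $f_Y(x)=(\Ad(x)Z,Y)$. Then
\begin{equation}
R_\sigma(Y)=\sigma f_Y-\tfrac12[\Delta,f_Y].
\label{eq:comm}
\end{equation}
Consequently, with $E=\wt\frq_\C$, $v=Z$, $\ell=(\cdot,Y)$, we have
\begin{equation}
\wh{R_\sigma(Y)F}(\psi)=\sum_\nu J^\ell A_\nu
\bigl(\sigma+\tfrac12(c_\nu-c_U)\bigr)\wh F(\psi_\nu).
\label{eq:over}
\end{equation}
Suppose that $G/H$ is a group $G_0$, i.e., $G=G_0\times G_0$ with the same
form on both factors. Then the image of $R_\sigma(Y)$ is obtained from
{\rm(\ref{eq:group})} for $G_0$ and $f=f_Y$ by inserting the factor
$\sigma+c_\nu-c_U$ after $A_\nu$.
\end{theorem}

The operators $A_\nu$ govern arbitrary restrictions to reductive subgroups as
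well.

\begin{theorem}\label{th:any}
Let $G$ be a reductive subgroup of a real algebraic group $\wt G$, let $\cV$
be a smooth representation of $\wt G$, and let $S:\cV\to I(U_\lambda)$ be a
$G$-intertwining operator. Take $E=\wt\frg^*_\C$ and dual bases
$\xi_a\in\wt\frg$, $\xi_a^*\in E$. If $\lambda$ is nonresonant, then
$S_\nu=B_\nu\sum_aJ_{\xi_a^*}\,S\,\xi_a$ are $G$-intertwining operators
$\cV\to I\bigl((U\otimes E_\nu)_{\lambda+\nu}\bigr)$, and
$$
S\,Y=\sum_\nu J^YA_\nu S_\nu\qquad\text{for all }Y\in\wt\frg .
$$
\end{theorem}

\punct{Remarks on the general problem.}
The problem of transferring an overalgebra to a spectral decomposition was
posed by Neretin in \cite{Ner-over}. In \cite{Ner-after} he conjectured that
it can be solved whenever the decomposition is known, and pointed out the
classical groups and symmetric spaces as natural cases. Solutions were found
for a tensor product for $\SL_2(\R)$ \cite{Ner-over}, for several rank one
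spaces (Molchanov, see \cite{Mol}), for the restriction from $\GL_{n+1}(\C)$
to $\GL_n(\C)$ \cite{Ner-gl}, for the Lobachevsky plane \cite{Ner-Lob}, and
recently for spherical harmonics \cite{Ner-s1}, \cite{Ner-s2}. The closest
results are \cite{Ner-GL2} and \cite{Ner-op}, which contain the formulas of
Theorem \ref{th:GL} for $n=2$. We know of no earlier solution for groups or
symmetric spaces of arbitrary rank.

Our tools have a long history. Splitting a tensor product with a
finite-dimensional module by means of the center is the translation principle
\cite{Kos}, \cite{Zuc}. Van den Ban applied it to $H$-fixed distribution
vectors in \cite{Ban2}. For symmetry breaking operators, see \cite{Kob}. Sums
like (\ref{eq:AB1}) solve the ABRR equation for fusion operators \cite{ABRR},
and $B^w_\nu$ is akin to the boundary fusion operators for split symmetric
pairs \cite{SR}, \cite{BK}. The expressions $\alpha_{bj}$, $\beta_{ja}$ are
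versions of the lowering operators of \cite{NM}. Related operators between
principal series of $\GL_n(\R)$ appear in \cite{DF}, \cite{DL}. For compact
$G$, identity (\ref{eq:comm}) is the relation behind the spectrum generating
operators of \cite{BOO}.

The results have the following limits. Theorems \ref{th:group}--\ref{th:over}
solve the problem for groups and symmetric spaces. For an arbitrary
restriction, Theorem \ref{th:any} gives the differential part and the shifts,
but the operators $S_\nu$ must still be expressed in whatever bases of the
multiplicity spaces one has chosen. We do this only in the setting of Theorem
\ref{th:sym}\,b). For $P=G$ there is no continuous parameter, and the formulas
reduce to tensoring with $E$. We do not consider nonreductive subgroups or
questions of self-adjointness.

\section{Calculations}

\punct{Triangular perturbations.}
We choose $h_0$ so that it separates the weights of $E$, and order the weights
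by their values at $h_0$. Elements of $\frn^-$ strictly lower weights.

\begin{lemma}\label{l:tri}
Let $\cW=\bigoplus\cW_\nu$ be a finite direct sum of linear spaces. Let
$c=\bigoplus c_\nu$ satisfy $q_\nu(c_\nu)=0$, where the polynomials $q_\nu$
have pairwise disjoint sets of roots $\Sigma_\nu$. Let
$\cN\cW_\nu\subset\bigoplus_{\nu'<\nu}\cW_{\nu'}$. Define $\Pi_\nu$, $A_\nu$,
$B_\nu$ by {\rm(\ref{eq:AB})}. Then:

{\rm a)} $\Pi_\nu=P_\nu(c+\cN)$ for a polynomial $P_\nu$ independent of $\cN$;

{\rm b)} the image of $\Pi_\nu$ lies in $\bigoplus_{\nu'\le\nu}\cW_{\nu'}$;

{\rm c)} $\sum_\nu A_\nu B_\nu=1$.
\end{lemma}

{\sc Proof.} The operator $q_\nu(c+\cN)$ sends
$\bigoplus_{\nu'\le\nu}\cW_{\nu'}$ to $\bigoplus_{\nu'<\nu}\cW_{\nu'}$.
Therefore $\prod q_\nu$ annihilates $c+\cN$. The sum over $m$ in (\ref{eq:AB})
is the resolvent $(z-c-\cN)^{-1}$, so $\Pi_\nu$ is the spectral projection
for the set $\Sigma_\nu$. This proves a), with $P_\nu\equiv1$ modulo $q_\nu$
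and $P_\nu\equiv0$ modulo the other $q_{\nu'}$. Also, $\Pi_\nu^2=\Pi_\nu$ and
$\sum\Pi_\nu=1$.

The block $p_{\nu'}(z-c-\cN)^{-1}p_{\nu''}$ involves only the factors
$(z-c_\kappa)^{-1}$ with $\nu'\le\kappa\le\nu''$. Hence
$p_{\nu'}\Pi_\nu p_{\nu''}=0$ unless $\nu'\le\nu\le\nu''$. This gives b). It
also shows that in $\Pi_\nu=\sum_\kappa\Pi_\nu p_\kappa\Pi_\nu$ only the term
$\kappa=\nu$ survives. So $\Pi_\nu=A_\nu B_\nu$, and c) follows.
\hfill$\square$

\punct{The Casimir operator.}

\begin{lemma}\label{l:cas}
On $I(W)$ and $I^{-\infty}(W)$ we have $\Delta=c+\cN$. For nonresonant
$\lambda$, the operator $B_\nu$ maps $I(W)$ to $I(W_\nu)$ and
$I^{-\infty}(W)$ to $I^{-\infty}(W_\nu)$.
\end{lemma}

{\sc Proof.} Since $\Delta$ is bi-invariant, it preserves these spaces and can
be written in terms of the operators $\cD_Y$. We have
$[\cD_Y,\cD_{Y'}]=-\cD_{[Y,Y']}$. If $\Phi$ is $P$-equivariant and
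$Y'\in\frp$, then $\cD_{Y'}\Phi=Y'\Phi$. Next,
$\sum[Y_i,Y^i]=2\rho^\sharp$, where $\rho^\sharp\in\frl$ is dual to $\rho$.
Therefore
$$
\Delta\Phi=\Delta_\frl\Phi
+\sum_i(\cD_{Y_i}\cD_{Y^i}+\cD_{Y^i}\cD_{Y_i})\Phi
=(\Delta_\frl+2\rho^\sharp)\Phi+2\sum_iY^i\cD_{Y_i}\Phi .
$$
For any $L$-module, $\Delta_\frl+2\rho^\sharp$ acts in its twist by
$e^{-\rho}$ as $\Delta_\frl-(\rho,\rho)$ acts in the module itself. So
$\Delta_\frl+2\rho^\sharp=c$ in $W$.

Apply Lemma \ref{l:tri} to the space of all $W$-valued functions (or
distributions) on $G$. If $\Phi$ is $P$-equivariant, then so is
$\Pi_\nu\Phi=P_\nu(\Delta)\Phi$. It takes values in the $P$-submodule
$\bigoplus_{\nu'\le\nu}W_{\nu'}$. The map $p_\nu$ is a homomorphism of this
submodule onto $W_\nu$ with the trivial action of $N^-$. Hence
$B_\nu\Phi=p_\nu\Pi_\nu\Phi$ is equivariant. \hfill$\square$

\smallskip
The same calculation shows that $\Delta$ acts in $I^{-\infty}(U_\lambda)$ as
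$c_U$, and in $I^{-\infty}(W_\nu)$ as $c_\nu$.

\punct{Proofs of Theorems \ref{th:group}\,a), \ref{th:sym}\,a), and
\ref{th:any}.}
By definition, $J_v$ maps $I(U_\lambda)$ to $I(W)$, and
$$
T(x)J_v=J_{xv}T(x),\qquad J^\ell J_v=\la\ell,v\ra .
$$
Thus $f(x)T(x)=J^\ell\,T(x)J_v$. The operators $A_\nu$, $B_\nu$ commute with
right translations. Inserting $1=\sum A_\nu B_\nu$, we get
\begin{equation}
f(x)\,T(x)=\sum_\nu J^\ell A_\nu\,T(x)\,B_\nu J_v .
\label{eq:key}
\end{equation}
By Lemma \ref{l:cas}, $T(x)$ on the right acts in $I(W_\nu)$. Integration
against $F(x)\,dx$ gives (\ref{eq:group}).

If $v$ and $\psi$ are $H$-fixed, then so are $J_v\psi$ and $B_\nu J_v\psi$.
Applying (\ref{eq:key}) to $\psi$ and integrating over $G/H$, we get
(\ref{eq:sym}).

In Theorem \ref{th:any} put $S'=\sum J_{\xi_a^*}S\xi_a$. The tensor
$\sum\xi_a^*\otimes\xi_a$ is $G$-invariant, so $S':\cV\to I(W)$ is
intertwining. Hence so is $S_\nu=B_\nu S'$. Finally,
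$SY=J^YS'=\sum J^YA_\nu B_\nu S'$. \hfill$\square$

\punct{The poles. Proof of Theorem \ref{th:group}\,b).}
Expand $r(z)$ in partial fractions. Then (\ref{eq:AB}) shows that $\Pi_\nu$ is
a finite linear combination of operators independent of $\lambda$, with
rational coefficients.

Take a Cartan subalgebra of $\frl_\C$ containing $\fra$. The center
$\cZ(\frg)$ of $\cU(\frg)$ acts in $I(W_\nu)$ through the Harish-Chandra
homomorphism $\cZ(\frg)\to\cZ(\frl)$. Its generalized infinitesimal characters
are $\Lambda+\lambda$, where $\Lambda|_\fra=\nu$ and $\Lambda$ runs over a
finite set. This set and the sizes of Jordan blocks can be bounded
independently of $\lambda$. Call $\lambda$ {\it exceptional} if
\begin{equation}
y(\Lambda+\lambda)=\Lambda'+\lambda
\label{eq:exc}
\end{equation}
for an element $y$ of the Weyl group of $\frg_\C$ and some $\Lambda,\Lambda'$
with $\Lambda|_\fra\ne\Lambda'|_\fra$.

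Let $\lambda_0$ be nonexceptional. Choose $u\in\cZ(\frg)$ that takes different
values at $\Lambda+\lambda_0$ and $\Lambda'+\lambda_0$ for all such pairs. For
$\lambda$ near $\lambda_0$, consider the spectral projection of $u$ in $I(W)$
for the eigenvalues attached to $\nu$. It is a polynomial in $u$ with
coefficients holomorphic in $\lambda$. For nonresonant $\lambda$ it commutes
with $\Pi_\nu=P_\nu(\Delta)$, and the two projections induce the same maps on
the quotients of the weight filtration. Commuting idempotents with nilpotent
difference are equal, so it coincides with $\Pi_\nu$. On the chart $N^+$, the
element $u$ acts by a differential operator polynomial in $\lambda$, and
$\Pi_\nu$ is determined by its action on $C_0^\infty(N^+,W)\subset I(W)$.
Therefore $\Pi_\nu$, $A_\nu$, $B_\nu$ are regular at $\lambda_0$.

The solutions of (\ref{eq:exc}) form an affine subspace parallel to the space
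$\fra'$ of $y$-fixed elements of $\fra^*_\C$. By Chevalley's lemma, $y$ is a
product of reflections in roots orthogonal to $\fra'$. If all these roots
vanish on $\fra$, then $y$ fixes $\fra$, and (\ref{eq:exc}) has no solutions.
Otherwise $\fra'$ is orthogonal to a nonzero root $\alpha$ of $\fra$, and the
solutions lie in a hyperplane $(\lambda,\alpha)=\mathrm{const}$.
\hfill$\square$

\punct{The case of $\GL_n$. Proof of Theorem \ref{th:GL}.}\label{ss:GL}
Take the form $\tr YY'$, the space $\fra$ of diagonal matrices,
$\lambda=\mu$, and $E=\C^n$. The weight spaces are the coordinate lines, and
passing from $U_\lambda$ to $W_j$ is the shift $V_j$. We have
$$
c_j=c_U+2\mu_j+1,\qquad \cN=2\sum_{a<b}e_{ba}\,\cD_{ab},
$$
because $\cD_{e_{ab}}=\cD_{ab}$ on $N^+$. By (\ref{eq:AB1}), $A_j$ is the
column $(\alpha_{bj})_b$, and $B_j$ is the row with the entries
$$
\sum_{a=i_0<\dots<i_m=j}
\frac{\cD_{i_{m-1}i_m}\cdots\cD_{i_0i_1}}
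{(\mu_j-\mu_{i_0})\cdots(\mu_j-\mu_{i_{m-1}})} .
$$
The fields $\cD_{ab}$ are divergence free, so the formal transpose of this
entry is $\beta_{ja}$. Now apply (\ref{eq:group}) with $f=x_{ik}$ to
$\phi\in C_0^\infty(N^+)$. The operator $J_v$ multiplies $\phi(s)$ by the
column $(s_{ak})_a$, and $J^\ell$ is the row $((t^{-1})_{ib})_b$. Integrating
by parts in $s$, we come to (\ref{eq:x}).

The pairing $\int\phi\phi'\,dt$ between $T_{\mu,\epsilon}$ and
$T_{-\mu,\epsilon}$ is invariant. Hence the function $F(X^{-1})$ has the
kernel $K_F(s,t|-\mu,\epsilon)$, and (\ref{eq:y}) follows from (\ref{eq:x}).

Write $y_{ik}=(X^{-1})_{ik}$ and $\partial_{pq}=\partial/\partial x_{pq}$.
Differentiation of (\ref{eq:R}) gives
$$
e_{n+k,i}=-\sum_{p,q}x_{pk}x_{iq}\partial_{pq}+(\sigma-\tfrac n2)x_{ik},
\qquad
e_{k,n+i}=\partial_{ki}+(\sigma-\tfrac n2)y_{ik}.
$$
On the other hand, $\Delta=\sum_{a,b}\delta_{ab}\delta_{ba}$, where
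$\delta_{ab}$ denotes the vector field $\sum_px_{pa}\partial_{pb}$. Therefore
$$
[\Delta,x_{ik}]=nx_{ik}+2\sum_{p,q}x_{pk}x_{iq}\partial_{pq},\qquad
[\Delta,y_{ik}]=ny_{ik}-2\partial_{ki}.
$$
So both generators have the form $\sigma f-\frac12[\Delta,f]$, with $f=x_{ik}$
and $f=y_{ik}$ respectively. The image of $\Delta$ is the multiplication by
$\sum\mu_k^2-\sum\rho_k^2$, and
$$
-\tfrac12\Bigl[\,\sum_k\mu_k^2,\ V_j^{\pm1}\Bigr]
=(\tfrac12\pm\mu_j)V_j^{\pm1}.
$$
This proves (\ref{eq:e1}) and (\ref{eq:e2}).

The existence in b) and the location of poles follow by taking products, since
$\det X^{-1}\lr V_1^{-1}\cdots V_n^{-1}$. To prove uniqueness, fix $t$, $s$,
$\epsilon$, and a point $\mu$ with $\mu_j-\mu_k\notin\Z$ for $j\ne k$.
Consider the nonzero distributions
$\kappa_\gamma:F\mapsto K_F(t,s|\mu+\gamma,\epsilon+\gamma)$,
$\gamma\in\Z^n$. Under left and right translations, $\kappa_\gamma$ is an
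eigenvector of the Borel subalgebra $\Ad(t^{-1})\frp\oplus\Ad(s^{-1})\frp$.
Differential operators in $t,s$ evaluated at our point correspond bijectively
to elements of $\cU(\frn^+\oplus\frn^+)$ applied to $\kappa_\gamma$. By the
choice of $\mu$, the Verma modules with these extreme weights are irreducible,
and they are pairwise nonisomorphic. So their direct sum embeds in the space
of distributions. Thus all partial derivatives of all $\kappa_\gamma$ are
linearly independent, and an operator $\sum\Theta_\gamma V^\gamma$ that
annihilates all kernels is zero.

For $\GL_n(\C)$ take the form $2\,\mathrm{Re}\tr YY'$. On
$\frg_\C=\frgl_n\oplus\frgl_n$ it is the sum of two trace forms. Only one
summand acts in $E=\C^n$, so $c_j-c_U$ and $\cN$ are as above, with
holomorphic derivatives. The rest of the proof of a) is unchanged if $\Delta$
denotes the Casimir operator of this summand. For the antiholomorphic
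generators we take $E=\ov{\C^n}$. \hfill$\square$

\punct{Open orbits. Proof of Theorem \ref{th:sym}\,b).}
We first show that no terms supported on the boundary of $\cO$ can appear.

\begin{lemma}\label{l:smooth}
Fix $k$. For large $\lambda$ the function $\psi(U,\lambda,\eta)$ is weakly
$C^k$ on $G$, and its derivatives of order $\le k$ vanish outside $\cO$.
\end{lemma}

{\sc Proof.} Let $g$ range in a compact semialgebraic subset of $G$. A
semialgebraic function that is locally bounded on $\cO$ is $O(|d(g)|^{-m})$
for some $m$. Indeed, its supremum over $\{|d|\ge\delta\}$ is a finite
semialgebraic function of $\delta$, and so grows at most as a power of
$1/\delta$.

Apply this to the function $\inf\{\|p\|+\|p^{-1}\|:g\in pwH\}$ on $PwH$. It
is locally bounded, because $(p,h)\mapsto pwh$ is a submersion. Let $u$ be a
smooth vector of the contragredient of $U$. By moderate growth,
$$
|\la\psi(g),u\ra|\le|d(g)|^{-m}\,q(u),\qquad g\in\cO,\quad\lambda\in\Omega,
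$$
for some $m$ and a continuous seminorm $q$.

For $g\in\cO$ the map $\frp\oplus\frh\to\frg$,
$(Y',\xi)\mapsto Y'+\Ad(g)\xi$, is surjective. Denoting its matrix by
$\Gamma$, we get a right inverse $\Gamma^t(\Gamma\Gamma^t)^{-1}$, which is
rational in $g$ and has no poles on $\cO$. Let $\pi_g(Y)$ be the
$\frp$-component of its value at $Y$. By equivariance,
$\cD_Y\psi(g)=\pi_g(Y)\psi(g)$. By induction, every derivative of
$\la\psi,u\ra$ is a finite sum of terms $b(g)\la\psi(g),u'\ra$, where $b$ is
rational without poles on $\cO$ and $u'\in\cU(\frp)u$. So the derivatives of
order $\le k$ are $O(|d|^{-m'})$ for some $m'$ independent of $u$.

Replacing $\lambda$ by $\lambda+y\chi$ multiplies $\psi$ on $PwH$ by
$|d(g)/d(w)|^y$. For big $y$ all derivatives of order $\le k$ become
$O(d^2)$. Then the extension by zero is $C^k$. \hfill$\square$

\smallskip
Let $k$ exceed the orders of all $B_\nu$, and put $\Psi=J_v\psi$. By Lemmas
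\ref{l:cas} and \ref{l:smooth}, $\psi_\nu=B_\nu\Psi$ is a continuous function
that is $P$-equivariant, $H$-invariant, and zero outside $\cO$. It remains to
find its values at the points $w$.

The operator $\Delta$ preserves the class of smooth $P$-equivariant
$H$-invariant functions $\Phi:\cO\to W^{-\infty}$. For such functions
$\cD_{Y_i}\Phi(w)=\pi_w(Y_i)\Phi(w)$. So the calculation in Lemma \ref{l:cas}
gives
$$
(\Delta\Phi)(w)=(c+\cN_w)\,\Phi(w).
$$
Elements of $\frp$ do not raise weights, hence $\cN_w$ strictly lowers them.
Apply Lemma \ref{l:tri}\,a) to $\cN$ and to $\cN_w$. The polynomial $P_\nu$ is
the same in both cases, and we get
$$
\psi_\nu(w)=p_\nu\bigl(P_\nu(\Delta)\Psi\bigr)(w)
=p_\nu P_\nu(c+\cN_w)\Psi(w)=B^w_\nu(\eta_w\otimes wv).
$$
This is (\ref{eq:eta}). If $\psi$ extends meromorphically, then
$B_\nu J_v\psi$ is a meromorphic extension of (\ref{eq:eta}), and
(\ref{eq:sym}) holds for it by part a). \hfill$\square$

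\punct{A verification of condition $(*)$.}\label{ss:star}
1) Let $G/H$ be symmetric, and let the form be $\tau$-invariant. Put
$\tau_g=\Ad(g)\tau\Ad(g)^{-1}$. There are finitely many open double cosets
$PwH$, and their representatives can be chosen so that $\tau_w=-1$ on $\fra$,
see \cite{Ban1}, \cite{CD}. Then $\tau_w$ exchanges $\frn^+$ and $\frn^-$.

Let $d(g)$ be the determinant, in fixed bases, of the map $\frn^-\to\frg/\frp$
induced by $\tau_g$. Then $|d(pgh)|=e^{4\rho}(p)|d(g)|$, and $\rho\in\fra^*$
since $\tau\rho=-\rho$. Clearly $d(w)\ne0$. Conversely, if $d(g)\ne0$, then
the subspace $(1+\tau_g)\frn^-\subset\Ad(g)\frh$ is complementary to $\frp$,
and $PgH$ is open. The group $P_w$ lies in $P\cap\tau_wP=L$ and is fixed by
$\tau_w$, while $\tau_w$ inverts the characters $e^\lambda$. For real
$\lambda$ they are positive, hence trivial on $P_w$. The same follows for all
$\lambda$. Finally, $Y+\tau_wY\in\Ad(w)\frh$, so we may take $\pi_w=-\tau_w$.

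2) Let $G$ be Zariski connected, and let a minimal parabolic subgroup
$P_0=M_0A_0N_0$ have an open orbit on $G/H$. We argue as in the local
structure theorem \cite{KKS}. The union $\cO$ of the open double cosets
$P_0gH$ is the Zariski open set $\{g:\frp_0+\Ad(g)\frh=\frg\}$, and it has
finitely many components. Since the complexification of $G/H$ is affine, the
regular real functions on $G/H$ vanishing outside $\cO$ form a nonzero locally
finite $P_0$-module. Take an irreducible submodule, and let $d$ be the sum of
squares of a basis orthonormal for an $M_0$-invariant inner product.

Then $d$ is a nonzero $P_0$-semi-invariant function of some weight $\chi$. It
has no zeros in $\cO$, because $\cO$ lies in a single open double coset of the
complexified groups. As $d$ is an extreme weight vector, the stabilizer $P$ of
the line $\R d$ is a parabolic subgroup whose Levi factor is the centralizer
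of $\chi$. The set $\cO=\{d\ne0\}$ is $P$-invariant, and $e^\chi$ is trivial
on $P_w$ since $d(w)\ne0$. So $(*)$ holds with $\fra^*=\R\chi$. Further
continuous parameters can be included in $U$.

\punct{The overalgebra. Proof of Theorem \ref{th:over}.}
Fix $g\in G$ and write $Y'=\Ad(g)Y=Y'_{-1}+Y'_0+Y'_1$ according to the
grading. Put $f(g)=f_Y(g^{-1})=(Z,Y')$. Since $Z,Y'\in\wt\frq$, we have
$[Z,Y']\in\frg$. Also, $Y'-[Z,Y']=Y'_0+2Y'_{-1}\in\wt\frp$. Hence for a
section $\phi$
\begin{equation}
(Y\phi)(g)=\cD_{Y'}\phi(g)
=\bigl(\sigma f(g)-\wt\rho(Y'_0)\bigr)\phi(g)+\cD_{[Z,Y']}\phi(g),
\label{eq:Yphi}
\end{equation}
where $2\wt\rho(Y_0')$ is the trace of $\ad Y'_0$ in $\wt\frg_1$.

Let $\xi_a$, $\xi^a$ be dual bases of $\frg$. For $\xi\in\frg$ we have
$\cD_\xi f=(Z,[\xi,Y'])=-(\xi,[Z,Y'])$. Therefore
$\sum(\cD_{\xi^a}f)\,\cD_{\xi_a}=-\cD_{[Z,Y']}$ at the point $g$. Next,
$$
\Delta f=\sum_a\bigl(Z,[\xi_a,[\xi^a,Y']]\bigr)
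=\sum_a\bigl([Y',[Z,\xi_a]],\xi^a\bigr)=\tr_\frg(\ad Y'\ad Z).
$$
The operator $\ad Y'\ad Z$ annihilates $\frh=\frg\cap\wt\frg_0$. The
projection to $\wt\frg_1$ identifies $\frg/\frh$ with $\wt\frg_1$, and under
this identification our operator becomes $\ad Y'_0$. So
$\Delta f=2\wt\rho(Y'_0)$, and
$$
[\Delta,f]=2\wt\rho(Y'_0)-2\cD_{[Z,Y']}.
$$
Comparing with (\ref{eq:Yphi}), and noting that $\Delta$ is invariant under
$g\mapsto g^{-1}$, we get (\ref{eq:comm}).

The Fourier transform intertwines the actions of $G$. Thus
$$
\wh{\Delta f_YF}(\psi)=c_U\,\wh{f_YF}(\psi),\qquad
\wh{\Delta F}(\psi_\nu)=c_\nu\,\wh F(\psi_\nu).
$$
Now (\ref{eq:over}) follows from (\ref{eq:sym}). In the group case, the
Casimir operator of $G_0\times G_0$ acts in functions on $G_0$ as twice the
Casimir operator of $G_0$, and we apply (\ref{eq:group}) in the same way.
\hfill$\square$

\punct{Two examples.}
a) Let $G$ be $\Sp(2n,\R)$, $\SO(n,n)$, or $\SO(n+1,n)$, realized by a
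bilinear form with an antidiagonal matrix. Take $(Y,Y')=\frac12\tr YY'$ and
the defining representation $E$. Let $\omega_a$ be the weight of the $a$-th
basis vector. Put $\mu_a=(\lambda,\omega_a)$ if $\omega_a\ne0$, and
$\mu_a=-\frac12$ if $\omega_a=0$. Let $\cD_{ab}$ be the operator $\cD_Y$ for
$Y=e_{ab}-e_{ab}^*$, where the star is the adjoint with respect to the
bilinear form. Then again $c_j=c_U+2\mu_j+1$ and
$\cN=2\sum_{a<b}e_{ba}\cD_{ab}$.

So the derivation in Subsection \ref{ss:GL} applies, and (\ref{eq:x}) holds
for these groups as it stands. Here $V_j$ multiplies the inducing character by
$p_{jj}$. The functions $f_Y$ are linear combinations of the $x_{ik}$, and the
overalgebra is obtained by inserting the factors $\sigma+2\mu_j+1$.

\smallskip
b) Let $G/H=\GL_n(\R)/\OO(p,q)$, let $P$ be the lower triangular subgroup,
$U$ trivial, and $\lambda=\mu$. Take for $E$ the space of quadratic forms in
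variables $z_1,\dots,z_n$, so that $f$ is a linear function of a symmetric
matrix. Open double cosets correspond to the forms $wv=\sum\epsilon_az_a^2$ of
signature $(p,q)$, where $\epsilon_a=\pm1$. We have
$$
\cN_w=2\sum_{a<b}\epsilon_a\epsilon_b\,e_{ba}^2,\qquad
e_{ba}^2z_a^2=2z_b^2,
$$
and $c$ acts on $z_j^2$ as $c_U+4\mu_j+4$. Hence (\ref{eq:sym}) contains only
the shifts $\mu_j\mapsto\mu_j+2$. The sum over chains factorizes, and for the
$j$-th shift (\ref{eq:eta}) becomes
$$
\eta^j_w=\epsilon_j\prod_{k<j}\frac{\mu_j-\mu_k+1}{\mu_j-\mu_k}\cdot
\eta_w\otimes z_j^2 .
$$

\end{document}
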